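\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.1in]{geometry}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\spr}{\operatorname{spr}}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title{Growth of a dispersing population in an autocorrelated environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a population with discrete generations that reproduces in a set of patches and disperses between them, the local fitnesses being random in time. Simulations and approximations indicate that temporal autocorrelation raises its long-run growth rate. This is known as the inflationary effect, and we determine when it holds for fluctuations of arbitrary size. A stationary ergodic environment is slowed down by keeping its current state with probability $\rho$ at each generation. We prove that the growth rate is nondecreasing in $\rho$ for every environment if and only if the dispersal matrix is reversible with nonnegative eigenvalues. The increase is then strict, unless all states of the environment have the same stable patch distribution. The monotonicity extends to seasons of deterministic length and to continuous habitats. The proof lengthens the ancestral lineage of a typical individual without changing its one-time distributions. For Gaussian autoregressive environments the answer is different: the effect holds with two patches, but it can be reversed with three independent and identically distributed ones. In particular, the one-time law and the covariances of the environment do not determine the sign of the effect.
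\end{abstract}

\noindent Keywords: metapopulation, inflationary effect, stochastic growth rate, products of random matrices, ancestral lineage, relative entropy, matrix scaling.

\section{Introduction}

Good and bad years tend to come in runs. For a population spread over several habitats, such runs matter: individuals accumulate in a patch while it is favourable, so that many of them are there to benefit if it remains so. Gonzalez and Holt \cite{GH} showed that positively autocorrelated fluctuations inflate the abundance of a sink population fed by immigration. Roy, Holt and Barfield \cite{RHB} found, mainly by simulation, that they can sustain a metapopulation made only of sinks, and this was then observed in the laboratory \cite{MG}. The same mechanism is now discussed in epidemiology, see \cite{Kor} for a review.

Behind these works is the prediction that the growth rate of a dispersing population increases with the autocorrelation of its environment. For models with discrete generations and finitely many patches, this prediction rests on simulations and approximations \cite{RHB,Sch,Bla}. The growth rate is the top Lyapunov exponent of a product of dependent random matrices, and no usable formula is available for it. To our knowledge, whether it is monotone has remained open, even when the environment is a Markov chain with two states. The aim of this paper is to answer this question with no restriction on the size of the fluctuations.

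\medskip
The patches are labelled $1,\dots,d$, with $d\ge2$. The state of the environment is a vector $\zeta\in\R^d$ of log-fitnesses, and we write
\[
F(\zeta)=\diag\big(e^{\zeta(1)},\dots,e^{\zeta(d)}\big),\qquad |\zeta|=\max_i|\zeta(i)|.
\]
After reproduction, a fraction $D_{ij}$ of the offspring born in $i$ settles in $j$. The row vector $X_t$ of local abundances thus satisfies
\begin{equation}\label{model}
X_t=X_{t-1}F(\xi_t)D,\qquad t\ge1,
\end{equation}
where $X_0$ has positive entries. The matrix $D$ is nonnegative and primitive, and need not be stochastic. By an \emph{environment} we mean a stationary ergodic sequence $\xi=(\xi_t)_{t\ge1}$ in $\R^d$ with $\E|\xi_1|<\infty$. Its growth rate is the almost sure limit
\[
\Lambda(\xi)=\lim_{t\to\infty}\frac1t\log\sum_iX_t(i).
\]
The sign of $\Lambda$ also decides between persistence and extinction in density-dependent versions of \eqref{model}, see \cite{BS}. We denote by $r(\zeta)$ the Perron root of $F(\zeta)D$, and by $w(\zeta)$ the probability vector such that $w(\zeta)F(\zeta)D=r(\zeta)w(\zeta)$. It is the stable patch distribution when the environment is frozen at $\zeta$.

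Given $\rho\in[0,1)$, we slow the environment down as follows. At each generation, independently of everything else, the current state is kept with probability $\rho$. Otherwise it is replaced by the next term of $\xi$. Let $\Lambda_\rho(\xi)$ be the resulting growth rate. The law of the environment at a given time does not depend on $\rho$. If $\xi$ is a Markov chain with kernel $Q$, the slowed sequence has kernel $\rho I+(1-\rho)Q$. If $\xi$ is i.i.d.\ and square integrable, the slowed sequence has autocorrelation $\rho^t$ at lag $t$.

The relevant condition on dispersal turns out to be:
\begin{quote}
(R) There are $\mu_1,\dots,\mu_d>0$ with $\mu_iD_{ij}=\mu_jD_{ji}$ for all $i,j$, and the eigenvalues of $D$ are nonnegative.
\end{quote}
It holds for the island model, in which a fraction $m\in(0,1]$ of the offspring is redistributed according to a fixed law. It also holds for every reversible stochastic matrix with $D_{ii}\ge1/2$ for all $i$, hence for stepping-stone models with moderate migration.

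\begin{thm}\label{main}
The function $\rho\mapsto\Lambda_\rho(\xi)$ is nondecreasing on $[0,1)$ for every environment $\xi$ if and only if $D$ satisfies {\rm(R)}. Under {\rm(R)}, this function is constant if $w(\xi_1)$ is almost surely constant, and strictly increasing otherwise.
\end{thm}

More precise statements are given in Theorems \ref{comparison} and \ref{equivalence}. No assumption is made on spatial correlations, and the environment need not be Markovian or reversible. If $D$ is invertible, the exceptional case means that all differences $\xi_1(i)-\xi_1(j)$ are deterministic. The theorem implies that, under (R), the values of $\rho$ for which the population grows form an interval with right endpoint $1$ (Corollary \ref{examples}).

The other common way to introduce autocorrelation is by autoregression. Let $\Gamma(\rho)$ be the growth rate in the stationary Gaussian environment with a fixed mean vector and covariances
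\begin{equation}\label{ar}
\operatorname{Cov}\big(\xi_s(i),\xi_t(j)\big)=\rho^{|t-s|}C_{ij}.
\end{equation}
Small-noise approximations involve the environment only through its first two moments \cite{Tul}. They cannot distinguish \eqref{ar} from a slowed i.i.d.\ sequence. The exact growth rates do distinguish them.

\begin{thm}\label{gauss}
{\rm(a)} If $d=2$ and $D$ satisfies {\rm(R)}, then $\Gamma$ is nondecreasing on $[0,1)$, for every mean and every covariance matrix $C$.

{\rm(b)} Let $d=3$ and $\rho\in(0,1)$. There are a stochastic matrix $D$ satisfying {\rm(R)}, with positive entries and positive eigenvalues, and a number $\sigma>0$, such that $\Gamma(\rho)<\Gamma(0)$ for the centred environment with $C=\sigma^2I$.
\end{thm}

Take the parameters of (b) and start from Gaussian white noise. Making it autoregressive lowers the growth rate, whereas slowing it down raises the growth rate strictly, by Theorem \ref{main}. Yet the two modified environments have the same one-time law and the same covariances. A measurement of the colour of the noise is therefore not enough to predict whether it helps the population.

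\medskip
Let us outline the proof of Theorem \ref{main}. We sample an individual in a late generation and consider the law $p_t$ of the patch occupied by its ancestor at time $t$. Up to boundary terms, the logarithm of the population size is a sum of gains, each depending only on $p_t$ and $\xi_t$, minus a sum of costs for passing from $p_t$ to $p_{t+1}$. Condition (R) makes every cost nonnegative. When the state $\xi_t$ lasts one more generation, we insert in the lineage a reversible step that preserves $p_t$. The gain is collected once more, and no new cost is paid. A slower environment thus spreads the same costs over a longer time.

Several ingredients are borrowed. Variational descriptions of growth rates through ancestral lineages are classical \cite{AGD,GB}, and were applied to source-sink systems by Bansaye and Lambert \cite{BL}. The idea of lengthening a conditioned walk while keeping its marginals appears in Sa\u{g}lam's proof \cite{Sag} of the Blakley--Dixon and Erd\H{o}s--Simonovits conjectures. He inserts a backward step followed by a forward one, in a time-homogeneous setting. Here we insert a single step, obtained by symmetric matrix scaling \cite{MO}. The nonnegativity of the costs is a finite form of the positivity of Sinkhorn divergences, due to Feydy, S\'ejourn\'e, Vialard, Amari, Trouv\'e and Peyr\'e \cite{Fey}. We include proofs of the versions that we use.

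\medskip
The closest earlier theorems concern continuous time and periodic coefficients. Liu, Lou, Peng and Zhou \cite{LLPZ} proved that the principal eigenvalue of a periodic parabolic operator with symmetric diffusion is monotone in the frequency. Liu, Lou and Song \cite{LLS} obtained the analogue for patch models, and Katriel \cite{Kat} used it to analyse dispersal-induced growth, see also \cite{BLSS}. For random switching in continuous time, Monmarch\'e, Schreiber and Strickler \cite{MSS} gave expansions at low and high frequency, and showed that asymmetric dispersal can destroy monotonicity. In these works the frequency is a coefficient in front of a time derivative. Model \eqref{model} has no such coefficient, and Theorem \ref{main} shows that symmetric dispersal is not sufficient there: the sign of the eigenvalues matters. Essentially the class (R) already appears in Karlin's comparison of migration patterns in a constant environment \cite{Kar}.

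\medskip
Section \ref{sec:rate} defines the growth rate for general sojourn times and treats long sojourns. Section \ref{sec:lineage} studies the lineage in a fixed finite sequence of environments and proves the main inequality. In Section \ref{sec:return} we deduce Theorem \ref{main}, and Section \ref{sec:gauss} is devoted to Theorem \ref{gauss}. The appendices extend the monotonicity to continuous habitats and derive an inequality for products of matrix powers.

\section{The growth rate in a slowed environment}\label{sec:rate}

\subsection{The underlying product of random matrices}

We write $\langle\cdot,\cdot\rangle$ for the Euclidean scalar product and $\|\cdot\|$ for the associated vector and operator norms. In this section $c$ denotes constants depending only on $D$.

Let $k=(k_j)_{j\ge1}$ be i.i.d.\ positive integers with finite mean, independent of $\xi$. We call them \emph{sojourn times}, and denote by $\xi^k$ the sequence in which $\xi_1$ is written $k_1$ times, then $\xi_2$ is written $k_2$ times, and so on. The slowing of the introduction corresponds to the geometric law $\PP(k_1=n)=(1-\rho)\rho^{n-1}$. Put
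\[
M_n(k)=\big(F(\xi_1)D\big)^{k_1}\cdots\big(F(\xi_n)D\big)^{k_n}.
\]

\begin{lem}\label{existence}
The growth rate $\Lambda(\xi^k)$ exists almost surely, and is finite and deterministic. For all vectors $u,v$ with positive entries,
\[
\lim_{n\to\infty}\frac1n\E\log\langle u,M_n(k)v\rangle=\E(k_1)\,\Lambda(\xi^k).
\]
\end{lem}

\begin{proof}
The sequence $(\xi_j,k_j)$ is stationary and ergodic, since $k$ is i.i.d.\ and independent of $\xi$. Multiplication by $F(\zeta)D$ changes the logarithm of the total mass of a nonzero nonnegative row vector by at most $|\zeta|+c$, and $k_1(|\xi_1|+c)$ is integrable. By the subadditive ergodic theorem \cite{Kin}, $n^{-1}\log\|M_n(k)\|$ converges almost surely and in $L^1$ to a finite constant. For nonnegative matrices $M$, the quantities $\|M\|$ and $\langle u,Mv\rangle$ agree up to factors depending only on $u$ and $v$. Finally, $(k_1+\dots+k_n)/n\to\E(k_1)$, and the logarithm of the population size varies during the $n$-th sojourn by at most $k_n(|\xi_n|+c)$, which is almost surely $o(n)$.
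\end{proof}

We shall often change the dispersal matrix. If $U$ is a positive diagonal matrix and $a>0$, replacing $D$ by $aUDU^{-1}$ adds $\log a$ to every growth rate and to $\log r(\zeta)$, because $U$ commutes with $F(\zeta)$. It affects neither (R) nor the property that $w(\xi_1)$ is constant. In this way $D$ can always be made stochastic, using its right Perron vector. Under (R) it can instead be made symmetric and positive semidefinite, with $U=\diag(\sqrt{\mu_i})$. Its diagonal is then positive, since a positive semidefinite matrix with a zero diagonal entry has a zero row.

\subsection{The limit of long sojourns}

The next estimate does not require (R).

\begin{lem}\label{slow}
We have $\big|\Lambda(\xi^k)-\E\log r(\xi_1)\big|\le c\,(1+\E|\xi_1|)/\E(k_1)$. In particular, $\Lambda_\rho(\xi)\to\E\log r(\xi_1)$ as $\rho\to1$.
\end{lem}

\begin{proof}
Let $m(\zeta)=\min_iw_i(\zeta)$. We have $r(\zeta)\le ce^{|\zeta|}$ and $r(\zeta)w_j(\zeta)\ge w_i(\zeta)e^{-|\zeta|}D_{ij}$. Start from a patch where $w_i(\zeta)\ge1/d$ and follow at most $d-1$ positive entries of $D$. This gives $-\log m(\zeta)\le c(1+|\zeta|)$. For any two states $\zeta,\zeta'$ we have, coordinatewise,
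\[
m(\zeta)\,w(\zeta')\le w(\zeta)\le w(\zeta')/m(\zeta').
\]
Using this at the end of each sojourn, we obtain by induction
\[
\Big|\log\big(w(\xi_1)M_n(k)\mathbf 1\big)-\sum_{j=1}^nk_j\log r(\xi_j)\Big|\le-\sum_{j=1}^n\log m(\xi_j).
\]
Divide by $n$ and apply the ergodic theorem.
\end{proof}

\section{An entropy approach to the typical lineage}\label{sec:lineage}

In this section the environment is deterministic. The matrix $D$ is symmetric and positive semidefinite, with nonnegative entries and positive diagonal. Irreducibility is not needed. In sums weighted by a probability, terms of zero weight are omitted, and $\log0=-\infty$.

\subsection{The law of the lineage}

Let $\zeta=(\zeta_1,\dots,\zeta_n)$ be a finite sequence in $\R^d$, which we call a \emph{word}. Let $u,v$ be nonnegative vectors with $\|u\|=\|v\|=1$. We set
\[
Z(\zeta)=\langle u,DF(\zeta_1)D\cdots F(\zeta_n)Dv\rangle .
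\]
This is the sum, over all paths $\mathbf i=(i_0,\dots,i_{n+1})$, of the weights
\[
W(\mathbf i)=u(i_0)\,v(i_{n+1})\prod_{t=0}^nD_{i_ti_{t+1}}\prod_{t=1}^ne^{\zeta_t(i_t)}.
\]
When $Z(\zeta)>0$, we call $W/Z(\zeta)$ the \emph{lineage law}. It describes the patches visited by the ancestors of an individual sampled, with weight $v$, in the last generation. Since $W$ is a product over consecutive times, it is the law of an inhomogeneous Markov chain.

For a probability $\pi$ on pairs of patches with marginals $\alpha$ and $\beta$, and for a probability vector $p$, define
\[
K(\pi)=\sum_{i,j}\pi_{ij}\log\frac{D_{ij}\sqrt{\alpha_i\beta_j}}{\pi_{ij}},\qquad
B(u,p)=\sum_ip_i\log\frac{u_i}{\sqrt{p_i}}.
\]
Jensen's inequality gives
\begin{equation}\label{jensen}
K(\pi)\le\log\langle\sqrt\alpha,D\sqrt\beta\rangle\le\log\|D\|,\qquad
B(u,p)=\frac12\sum_ip_i\log\frac{u_i^2}{p_i}\le0.
\end{equation}

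\begin{lem}\label{gibbs}
Let $p_0,\dots,p_{n+1}$ be probability vectors and, for $0\le t\le n$, let $\pi_t$ have marginals $p_t$ and $p_{t+1}$. Then
\begin{equation}\label{variational}
\log Z(\zeta)\ge B(u,p_0)+B(v,p_{n+1})+\sum_{t=1}^n\langle p_t,\zeta_t\rangle+\sum_{t=0}^nK(\pi_t).
\end{equation}
If $Z(\zeta)>0$, equality holds when $p_t$ and $\pi_t$ are the laws of $i_t$ and $(i_t,i_{t+1})$ under the lineage law.
\end{lem}

\begin{proof}
The Markov chain with two-time marginals $\pi_t$ has law
\[
Q(\mathbf i)=\prod_{t=0}^n\pi_t(i_t,i_{t+1})\Big/\prod_{t=1}^np_t(i_t)
\]
on its support. By Jensen's inequality, $\log Z(\zeta)\ge\sum_{\mathbf i}Q(\mathbf i)\log\big(W(\mathbf i)/Q(\mathbf i)\big)$. Expanding the logarithm gives the right-hand side of \eqref{variational}. Equality holds for $Q=W/Z(\zeta)$. The lineage law is Markov, so it is the chain built from its own two-time marginals.
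\end{proof}

\subsection{A step that preserves a given distribution}

The following scaling lemma is classical \cite{MO}.

\begin{lem}\label{scaling}
For every probability vector $\alpha$ there is a unique nonnegative vector $x=x(\alpha)$ such that
\begin{equation}\label{sinkhorn}
x_i\,(Dx)_i=\alpha_i\qquad\text{for all }i.
\end{equation}
It has the same support as $\alpha$, and it depends continuously on $\alpha$.
\end{lem}

\begin{proof}
Any solution satisfies $D_{ii}x_i^2\le\alpha_i$, and hence has the same support as $\alpha$. On the cone of nonnegative vectors with exactly this support, consider
\[
x\mapsto\frac12\langle x,Dx\rangle-\sum_i\alpha_i\log x_i .
\]
This function is strictly convex. It tends to infinity at infinity and at the boundary of the cone, because $\langle x,Dx\rangle\ge\sum_iD_{ii}x_i^2$. It therefore has exactly one critical point, and its critical points are the solutions of \eqref{sinkhorn}. Continuity follows from uniqueness and the bound $x_i\le D_{ii}^{-1/2}$.
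\end{proof}

With $x=x(\alpha)$, the formula $\pi^\alpha_{ij}=x_iD_{ij}x_j$ defines a symmetric probability whose two marginals equal $\alpha$. This is the step that we shall insert in the lineage. Its contribution to \eqref{variational} is
\begin{equation}\label{defV}
V(\alpha):=K(\pi^\alpha)=\sum_i\alpha_i\log\frac{\alpha_i}{x_i^2},
\end{equation}
which is finite, and at most $\log\|D\|$ by \eqref{jensen}.

\subsection{The cost of changing the distribution}

Let $\pi$ have marginals $\alpha$ and $\beta$, and put $x=x(\alpha)$, $y=x(\beta)$. We define
\begin{equation}\label{defdelta}
\delta(\pi)=\sum_{i,j}\Big(\sqrt{\pi_{ij}}-\sqrt{x_iD_{ij}y_j}\Big)^2+\frac12\langle x-y,D(x-y)\rangle.
\end{equation}
This is a continuous function of $\pi$, and it is nonnegative because $D$ is positive semidefinite. Without the term $\delta$, the next inequality is the positivity of the Sinkhorn divergence \cite{Fey}.

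\begin{lem}\label{cost}
For every $\pi$ with marginals $\alpha$ and $\beta$,
\[
K(\pi)\le\tfrac12V(\alpha)+\tfrac12V(\beta)-\delta(\pi).
\]
\end{lem}

\begin{proof}
We may assume $K(\pi)>-\infty$. Put $m_{ij}=x_iD_{ij}y_j$. By \eqref{defV} and the inequality $\log s\le2(\sqrt s-1)$,
\begin{align*}
K(\pi)-\tfrac12V(\alpha)-\tfrac12V(\beta)&=\sum_{i,j}\pi_{ij}\log\frac{m_{ij}}{\pi_{ij}}
\le2\sum_{i,j}\sqrt{\pi_{ij}m_{ij}}-2\\
&=-\sum_{i,j}\big(\sqrt{\pi_{ij}}-\sqrt{m_{ij}}\big)^2-\big(1-\langle x,Dy\rangle\big).
\end{align*}
Summing \eqref{sinkhorn} gives $\langle x,Dx\rangle=\langle y,Dy\rangle=1$. Hence $1-\langle x,Dy\rangle=\frac12\langle x-y,D(x-y)\rangle$.
\end{proof}

\subsection{Lengthening the lineage}

For positive integers $k=(k_1,\dots,k_n)$, we denote by $\zeta^k$ the word in which each $\zeta_t$ is written $k_t$ times. The vectors $u$ and $v$ remain fixed.

\begin{prop}\label{lengthen}
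Assume $Z(\zeta)>0$. Let $p_t$ and $\pi_t$ be the marginals of the lineage law, and define the gains
\[
g_t=\langle p_t,\zeta_t\rangle+V(p_t),\qquad1\le t\le n.
\]
Then
\begin{equation}\label{gains}
\sum_{t=1}^ng_t\ge\log Z(\zeta)+\sum_{t=0}^n\delta(\pi_t)-\log\|D\|,
\end{equation}
and for all positive integers $k_1,\dots,k_n$,
\begin{equation}\label{insert}
\log Z(\zeta^k)\ge\log Z(\zeta)+\sum_{t=1}^n(k_t-1)g_t.
\end{equation}
\end{prop}

\begin{proof}
Start from the equality case of Lemma \ref{gibbs}. Drop the terms $B$, which are nonpositive, and apply Lemma \ref{cost} to each $\pi_t$. This gives
\[
\log Z(\zeta)\le\sum_{t=1}^ng_t+\tfrac12V(p_0)+\tfrac12V(p_{n+1})-\sum_{t=0}^n\delta(\pi_t),
\]
and \eqref{gains} follows from $V\le\log\|D\|$.

To prove \eqref{insert}, apply \eqref{variational} to the word $\zeta^k$ with the following marginals. At the two ends, keep $p_0$ and $p_{n+1}$. At each of the $k_t$ copies of $\zeta_t$, use $p_t$. Between two consecutive copies of $\zeta_t$, use $\pi^{p_t}$. For the remaining transitions, use $\pi_0,\dots,\pi_n$ in this order. These choices are compatible. The right-hand side of \eqref{variational} contains all the terms that add up to $\log Z(\zeta)$. In addition, it contains $\langle p_t,\zeta_t\rangle+K(\pi^{p_t})=g_t$ for each of the $k_t-1$ extra copies of $\zeta_t$.
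\end{proof}

The bound \eqref{insert} is linear in the numbers of copies, so it can be averaged.

\begin{cor}\label{average}
Fix a word $\zeta$ of length $n$ and positive integers $k_1,\dots,k_n$ with $Z(\zeta^k)>0$. Let $\theta\ge1$, and let $l_1,\dots,l_n$ be random integers with $l_j\ge k_j$ and $\E(l_j)=\theta k_j$. Then
\[
\E\log Z(\zeta^l)\ge\theta\log Z(\zeta^k)+(\theta-1)\Big(\sum_t\delta(\pi_t)-\log\|D\|\Big),
\]
where the sum runs over the transitions of the lineage law of $\zeta^k$.
\end{cor}

\begin{proof}
Apply Proposition \ref{lengthen} to the word $\zeta^k$. Let $G_j$ be the sum of the gains of the $k_j$ copies of $\zeta_j$. One of these copies has gain at least $G_j/k_j$. Repeat that copy $l_j-k_j$ more times, for each $j$. The resulting word is $\zeta^l$, so \eqref{insert} gives
\[
\log Z(\zeta^l)\ge\log Z(\zeta^k)+\sum_{j=1}^n\frac{l_j-k_j}{k_j}\,G_j .
\]
The last sum has expectation $(\theta-1)\sum_jG_j$. We conclude by \eqref{gains}.
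\end{proof}

\section{Back to the random environment}\label{sec:return}

\subsection{A lower bound for the costs}

Here $D$ is symmetric, positive semidefinite and primitive. Its diagonal is positive, so $D^j$ has positive entries for all $j\ge d-1$. To obtain strict monotonicity, we show that the lineage pays a cost whenever the stable patch distribution changes.

For a word $\zeta$ of length $n$, define forward and backward vectors by
\[
a_0=u,\quad a_t=F(\zeta_t)Da_{t-1},\qquad b_{n+1}=v,\quad b_t=F(\zeta_t)Db_{t+1}\qquad(1\le t\le n).
\]
The two-time marginals of the lineage law are
\begin{equation}\label{twotime}
\pi_t(i,j)=a_t(i)\,D_{ij}\,b_{t+1}(j)/Z(\zeta).
\end{equation}
More generally, for $0\le s\le n-2d$, the law of $(i_s,\dots,i_{s+2d+1})$ is the lineage law of the subword $(\zeta_{s+1},\dots,\zeta_{s+2d})$, with boundary vectors proportional to $a_s$ and $b_{s+2d+1}$.

For a word $\zeta$ of length $2d$, we have $Z(\zeta)>0$ for all nonnegative unit vectors $u,v$. We can thus define
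\[
\Psi(\zeta)=\min_{u,v}\ \sum_{t=0}^{2d}\delta(\pi_t),
\]
the minimum being taken over these vectors. By continuity and compactness, the minimum is attained and $\Psi$ is continuous, nonnegative and bounded.

\begin{lem}\label{window}
If $w(\zeta_d)\ne w(\zeta_{d+1})$, then $\Psi(\zeta)>0$.
\end{lem}

\begin{proof}
Suppose $\Psi(\zeta)=0$, and choose $u,v$ for which every $\delta(\pi_t)$ vanishes. Let $t\in\{d-1,d,d+1\}$, so that $a_t$ and $b_{t+1}$ have positive entries. Write $x=x(p_t)$ and $y=x(p_{t+1})$. Both terms of \eqref{defdelta} vanish. Since $D$ is positive semidefinite, this gives, with \eqref{twotime},
\[
Dx=Dy,\qquad a_t(i)\,b_{t+1}(j)=Z(\zeta)\,x_iy_j\quad\text{whenever }D_{ij}>0.
\]
Taking $i=j$ shows that $x$ and $y$ are positive. Comparing the pairs $(i,j)$ and $(j,j)$ shows that $a_t(i)/x_i=a_t(j)/x_j$ whenever $D_{ij}>0$. By irreducibility, $a_t$ is proportional to $x(p_t)$.

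Since $Dx(p_{d-1})=Dx(p_d)=Dx(p_{d+1})$, the vectors $Da_{d-1}$, $Da_d$ and $Da_{d+1}$ are all proportional to one positive vector $h$. The relation $Da_t=DF(\zeta_t)Da_{t-1}$ shows that $h$ is an eigenvector of $DF(\zeta_d)$ and of $DF(\zeta_{d+1})$. Its transpose is a positive left eigenvector of $F(\zeta_d)D$ and of $F(\zeta_{d+1})D$. The Perron--Frobenius theorem gives $w(\zeta_d)=w(\zeta_{d+1})$.
\end{proof}

\subsection{Comparison of sojourn times}

\begin{thm}\label{comparison}
Assume {\rm(R)} and let $\xi$ be an environment. Let $(k_j,l_j)_{j\ge1}$ be i.i.d.\ pairs of positive integers with finite means, independent of $\xi$, such that for some $\theta>1$,
\begin{equation}\label{dilation}
l_1\ge k_1,\qquad \E(l_1\mid k_1)=\theta k_1 .
\end{equation}
If $w(\xi_1)$ is almost surely constant, then $\Lambda(\xi^l)=\Lambda(\xi^k)=\E\log r(\xi_1)$. Otherwise $\Lambda(\xi^l)>\Lambda(\xi^k)$.
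\end{thm}

\begin{proof}
If $w(\xi_1)$ equals a constant vector $w$, take $X_0=w$. Each generation spent in state $\xi_j$ multiplies $X_t$ by $r(\xi_j)$, and the first claim follows from the ergodic theorem. We now assume that $w(\xi_1)$ is not constant. Then
\begin{equation}\label{changes}
\PP\big(w(\xi_1)\ne w(\xi_2)\big)>0,
\end{equation}
since otherwise $w(\xi_1)$ would be invariant under the shift. As explained in Section \ref{sec:rate}, we may take $D$ symmetric and positive semidefinite. Fix positive unit vectors $u$ and $v$.

\medskip\noindent
\textbf{Step 1:} We bound the total cost from below. Consider the lineage law of the word $(\xi_1,\dots,\xi_n)^k$. For $d\le j\le n-d$, let $\eta^{(j)}$ be the subword made of the $d$ letters before and the $d$ letters after the end of the $j$-th sojourn. Its two middle letters are $\xi_j$ and $\xi_{j+1}$. It is a fixed function of $(\xi_s,k_s)_{j-d<s\le j+d}$, so its law does not depend on $j$ or $n$. By \eqref{changes} and Lemma \ref{window},
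\[
\psi:=\E\,\Psi(\eta^{(j)})>0.
\]
Attach to $\eta^{(j)}$ the $2d+1$ transitions that enter or leave one of its letters. By the restriction property stated after \eqref{twotime}, the sum of $\delta(\pi_t)$ over these transitions is at least $\Psi(\eta^{(j)})$. The subwords have distinct positions, so each transition is attached to at most $2d+1$ of them. Hence
\[
\E\sum_t\delta(\pi_t)\ge\frac{n-2d+1}{2d+1}\,\psi .
\]

\noindent
\textbf{Step 2:} Conditionally on $\xi$ and $k$, the variable $l_j$ has mean $\theta k_j$. Apply Corollary \ref{average} conditionally, and take expectations:
\[
\E\log\langle Du,M_n(l)v\rangle\ge\theta\,\E\log\langle Du,M_n(k)v\rangle+(\theta-1)\Big(\frac{n-2d+1}{2d+1}\,\psi-\log\|D\|\Big).
\]
Divide by $n\,\E(l_1)=n\theta\,\E(k_1)$ and use Lemma \ref{existence}. We obtain
\[
\Lambda(\xi^l)-\Lambda(\xi^k)\ge\Big(\frac1{\E(k_1)}-\frac1{\E(l_1)}\Big)\frac{\psi}{2d+1}>0. \qedhere
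\]
\end{proof}

\begin{cor}\label{examples}
Assume {\rm(R)}, and let $\xi$ be an environment for which $w(\xi_1)$ is not constant.
\begin{enumerate}
\item[\rm(a)] The function $\rho\mapsto\Lambda_\rho(\xi)$ increases strictly, from $\Lambda(\xi)$ towards $\E\log r(\xi_1)$. The set $\{\rho:\Lambda_\rho(\xi)>0\}$ is empty if $\E\log r(\xi_1)\le0$, and is otherwise an interval with right endpoint $1$.
\item[\rm(b)] If every term of $\xi$ lasts exactly $T$ generations, the growth rate is strictly increasing in the integer $T\ge1$.
\item[\rm(c)] If $\xi$ is a Markov chain with two given states and a given stationary law, $\Lambda(\xi)$ is strictly increasing in the autocorrelation of the chain, negative values included.
\end{enumerate}
\end{cor}

\begin{proof}
For (a), let $\rho<\rho'$ and $\theta=(1-\rho)/(1-\rho')$. Take $k_1$ geometric with mean $1/(1-\rho)$, and let $l_1$ be the sum of $k_1$ independent geometric variables with mean $\theta$. Then $l_1$ is geometric with mean $1/(1-\rho')$, and \eqref{dilation} holds. The limit is given by Lemma \ref{slow}. For (b), take $k_1=T$ and $l_1=T+1$. For (c), let $\Pi$ be the matrix whose two rows are the stationary law. The chain with autocorrelation $s<1$ has kernel $Q_s=sI+(1-s)\Pi$. If $s<s'<1$, then $Q_{s'}=\rho I+(1-\rho)Q_s$ with $1-\rho=(1-s')/(1-s)$, and (a) applies.
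\end{proof}

\subsection{Necessity of the condition on dispersal}

We write $\spr$ for the spectral radius. The matrix $D$ is now only assumed to be primitive.

\begin{prop}\label{necessity}
Suppose that for every word $(\zeta_1,\dots,\zeta_n)$,
\begin{equation}\label{submult}
\spr\big(F(\zeta_1)D\cdots F(\zeta_n)D\big)\le r(\zeta_1)\cdots r(\zeta_n).
\end{equation}
Then $D$ satisfies {\rm(R)}.
\end{prop}

\begin{proof}
We may assume that $D$ is stochastic, with invariant law $\mu$. Put $(f,g)_\mu=\sum_i\mu_i\overline{f_i}g_i$, and let $\mathcal H$ be the space of complex vectors with $\mu$-mean zero. It is invariant under $D$, and the spectrum of $D$ on $\mathcal H$ lies in the open unit disc.

\medskip\noindent
\textbf{Step 1:} We expand \eqref{submult} for small fluctuations. Let $(f_t)$ be an $n$-periodic sequence of real vectors of $\mathcal H$, and put
\[
\varphi(\varepsilon)=\frac1n\log\spr\big(F(\varepsilon f_1)D\cdots F(\varepsilon f_n)D\big).
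\]
Let $(Y_t)$ be the stationary Markov chain with kernel $D$. The eigenvalue $1$ of $D^n$ is simple and dominant. By analytic perturbation, $\varphi$ extends holomorphically near $0$, where it is the uniform limit of
\[
\frac1N\log\E\exp\Big(\varepsilon\sum_{t=1}^Nf_t(Y_t)\Big)
\]
as $N\to\infty$ along multiples of $n$. The derivatives converge as well. Hence $\varphi(0)=\varphi'(0)=0$, and $\varphi''(0)$ is the asymptotic variance
\[
\varphi''(0)=\frac1n\sum_{t=1}^n\Big((f_t,f_t)_\mu+2\sum_{j\ge1}(f_t,D^jf_{t+j})_\mu\Big).
\]
The same formula with period one gives the expansion of each $\log r(\varepsilon f_t)$. Comparing second-order terms in \eqref{submult}, we get
\begin{equation}\label{second}
\sum_{t=1}^n\sum_{j\ge1}\big(f_t,D^j(f_t-f_{t+j})\big)_\mu\ge0.
\end{equation}

\noindent
\textbf{Step 2:} Fix $f\in\mathcal H$, and take $f_t=\operatorname{Re}(z^tf)$, where $z^n=1$ and $z^2\ne1$. The terms in $z^{\pm2t}$ cancel over a period, and \eqref{second} becomes
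\[
q(z):=\operatorname{Re}\sum_{j\ge1}(1-z^j)(f,D^jf)_\mu\ge0.
\]
By density this holds on the whole unit circle. Since $q(1)=0$, the derivative of $\omega\mapsto q(e^{\mathrm i\omega})$ vanishes at $0$. This derivative equals $\operatorname{Im}(f,Af)_\mu$, where
\[
A=\sum_{j\ge1}jD^j=D(I-D)^{-2}\qquad\text{on }\mathcal H.
\]
As $f$ is arbitrary, $A$ is self-adjoint. The Koebe function $\kappa(s)=s/(1-s)^2$ maps the unit disc conformally onto $\mathbb C\setminus(-\infty,-1/4]$, and its inverse is real on $(-1/4,\infty)$. By the holomorphic functional calculus, $D=\kappa^{-1}(A)$ is self-adjoint on $\mathcal H$. It also fixes the constants, which form the orthogonal complement of $\mathcal H$. Thus $\mu_iD_{ij}=\mu_jD_{ji}$.

Finally, let $f\in\mathcal H$ be a normalized eigenvector, with eigenvalue $s\in(-1,1)$. Then $0\le q(-1)=2s/(1-s^2)$, so $s\ge0$.
\end{proof}

We can now collect the results of this section.

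\begin{thm}\label{equivalence}
For a primitive nonnegative matrix $D$, the following are equivalent:
\begin{enumerate}
\item[\rm(i)] $D$ satisfies {\rm(R)};
\item[\rm(ii)] $\rho\mapsto\Lambda_\rho(\xi)$ is nondecreasing for every environment $\xi$;
\item[\rm(iii)] $\rho\mapsto\Lambda_\rho(\xi)$ is nondecreasing for every periodic $\xi$ with uniform random phase;
\item[\rm(iv)] inequality \eqref{submult} holds for every word.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem \ref{comparison} and Corollary \ref{examples}(a) show that (i) implies (ii), of which (iii) is a special case. Assume (iii) and let $\xi$ run periodically through a given word. By Lemma \ref{slow}, $\Lambda(\xi)\le\lim_{\rho\to1}\Lambda_\rho(\xi)=\E\log r(\xi_1)$, which is \eqref{submult}. Proposition \ref{necessity} shows that (iv) implies (i).
\end{proof}

The cases of equality and of strict increase are given by Theorem \ref{comparison} and Corollary \ref{examples}(a). This completes the proof of Theorem \ref{main}.

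\section{The Gaussian autoregressive environment}\label{sec:gauss}

\subsection{Two patches}

We use the Slepian--Kahane inequality \cite{Kah} in the following form. Let $\eta,\eta'$ be Gaussian vectors with the same mean, and with covariance matrices $\Sigma,\Sigma'$. Let $\Phi$ be a $C^2$ function with bounded second derivatives, such that $(\Sigma'_{st}-\Sigma_{st})\,\partial_s\partial_t\Phi\ge0$ for all $s,t$. Then $\E\Phi(\eta')\ge\E\Phi(\eta)$.

\begin{proof}[Proof of Theorem \ref{gauss}(a)]
Take $D$ symmetric, and $u,v$ positive. The entries of $D$ are positive and $\det D\ge0$. With $\eta_t=\xi_t(2)-\xi_t(1)$, we can write
\[
\log Z(\xi_1,\dots,\xi_n)=\sum_{t=1}^n\xi_t(1)+\Phi(\eta_1,\dots,\eta_n).
\]
The derivative $\partial_s\partial_t\Phi$ is the covariance of $\mathbf 1_{\{i_s=2\}}$ and $\mathbf 1_{\{i_t=2\}}$ under the lineage law. For a two-state Markov chain and $s<t$, this covariance is the variance of $\mathbf 1_{\{i_s=2\}}$ multiplied by the determinants of the transition matrices between $s$ and $t$. By \eqref{twotime}, each transition matrix is $D$ multiplied on both sides by positive diagonal matrices. Hence $0\le\partial_s\partial_t\Phi\le1$. The covariances of $\eta$ are $\operatorname{Var}(\eta_1)\rho^{|t-s|}$, which are nondecreasing in $\rho$. Therefore $\E\log Z$ is nondecreasing in $\rho$, and we conclude by Lemma \ref{existence}.
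\end{proof}

\subsection{Reversal of the effect with three patches}

The example consists of a mainland, labelled $0$, and two islands, labelled $1$ and $2$, which exchange very few migrants with each other. The mainland is usually the best patch. Autocorrelation groups its bad years together. During such a run, the best patch may pass directly from one island to the other, and the population is poorly equipped to follow it.

\begin{proof}[Proof of Theorem \ref{gauss}(b)]
Under $\PP_\rho$, let $(G_t(i))_t$, for $i=0,1,2$, be independent centred stationary Gaussian sequences with covariance $\rho^{|t-s|}$. For $b>0$, set
\[
Y_t=\big(G_t(0)+b,\ G_t(1),\ G_t(2)\big).
\]
Let $J_t$ be the index of the largest coordinate of $Y_t$, and let $\gamma_t$ be the gap between its two largest coordinates. Almost surely $\gamma_t>0$.

\medskip\noindent
\textbf{Step 1:} We choose $b$ so that $q_\rho:=\PP_\rho(J_1=1,J_2=2)$ exceeds $q_0$. By independence,
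\[
q_0\le\PP\big(G_1(1)-G_1(0)\ge b\big)^2\le e^{-b^2/2}.
\]
On the other hand, $q_\rho$ is the probability that $(G_1,G_2)/b$ lies in the open set
\[
O=\{(g,g'):\ g_1>g_0+1,\ g_1>g_2,\ g'_2>g'_0+1,\ g'_2>g'_1\}.
\]
The density of $(G_1,G_2)/b$ is $c_\rho b^6e^{-b^2\mathcal I}$, with $c_\rho>0$ and
\[
\mathcal I(g,g')=\sum_{i=0}^2\frac{g_i^2-2\rho g_ig_i'+(g_i')^2}{2(1-\rho^2)}.
\]
Integrating over small balls gives $\liminf_{b\to\infty}b^{-2}\log q_\rho\ge-\inf_O\mathcal I$. Consider the point
\[
g=\frac{(-1-\rho,\ 1,\ \rho)}{2+\rho},\qquad g'=\frac{(-1-\rho,\ \rho,\ 1)}{2+\rho}.
\]
Its multiples by numbers larger than $1$ belong to $O$, and $\mathcal I(g,g')=1/(2+\rho)<1/2$. Hence $q_\rho>q_0$ for large $b$. We fix such a $b$.

\medskip\noindent
\textbf{Step 2:} For $0<\varepsilon\le1/8$, let
\[
S=\begin{pmatrix}3/4&1/8&1/8\\ 1/8&7/8-\varepsilon&\varepsilon\\ 1/8&\varepsilon&7/8-\varepsilon\end{pmatrix}.
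\]
This matrix is symmetric and stochastic, and it is positive definite by diagonal dominance. Its entries other than $S_{12}$ and $S_{21}$ lie in $[1/8,1]$. By the symmetry between the islands,
\[
\E_\rho\log S_{J_1J_2}\le2q_\rho\log\varepsilon,\qquad \E_0\log S_{J_1J_2}\ge2q_0\log\varepsilon-\log8.
\]
We can therefore fix $\varepsilon$ so small that
\begin{equation}\label{loss}
\E_\rho\log S_{J_1J_2}<\E_0\log S_{J_1J_2}.
\end{equation}

\noindent
\textbf{Step 3:} Let $\widetilde\Gamma(\rho)$ be the growth rate with dispersal matrix $S$ in the environment $(\sigma Y_t)$. Starting from $X_0=(1,1,1)$, the population size at time $n$ is
\[
\sum_{i_1,\dots,i_n}\ \prod_{t=1}^ne^{\sigma Y_t(i_t)}\prod_{t=1}^{n-1}S_{i_ti_{t+1}}.
\]
Let $W^*$ be the term of the path $(J_1,\dots,J_n)$. The entries of $S$ lie in $[\varepsilon,1]$, and each time is involved in at most two transitions. The term of any path is thus at most $W^*\prod_{t:\,i_t\ne J_t}\varepsilon^{-2}e^{-\sigma\gamma_t}$. The sum lies between $W^*$ and $W^*\prod_t(1+2\varepsilon^{-2}e^{-\sigma\gamma_t})$, and the ergodic theorem gives
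\[
0\le\widetilde\Gamma(\rho)-\sigma\,\E\max_iY_1(i)-\E_\rho\log S_{J_1J_2}\le\E\log\big(1+2\varepsilon^{-2}e^{-\sigma\gamma_1}\big).
\]
The same bounds hold with $0$ in place of $\rho$, and the law of $Y_1$ is the same in both cases. The right-hand side tends to $0$ as $\sigma\to\infty$, by dominated convergence. By \eqref{loss}, we can fix $\sigma$ with $\widetilde\Gamma(\rho)<\widetilde\Gamma(0)$.

\medskip\noindent
\textbf{Step 4:} It remains to make the patches identically distributed. We have $F(\sigma Y_t)S=F(\sigma G_t)RS$, with $R=\diag(e^{\sigma b},1,1)$. Let $\lambda$ and $h$ be the Perron root and right Perron vector of $RS$, and put
\[
D_{ij}=\frac{(RS)_{ij}\,h_j}{\lambda h_i}.
\]
This matrix is stochastic with positive entries. It is diagonally similar to the positive definite matrix $\lambda^{-1}R^{1/2}SR^{1/2}$, so it satisfies (R) and its eigenvalues are positive. Its growth rate in the environment $(\sigma G_t)$ is $\Gamma=\widetilde\Gamma-\log\lambda$. Hence $\Gamma(\rho)<\Gamma(0)$.
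\end{proof}

Step 3 gives an example with symmetric dispersal and unequal mean fitnesses. Step 4 gives one with identically distributed patches and reversible dispersal. We do not know whether $\Gamma$ can decrease when the patches are independent and identically distributed and $D$ is also symmetric, stochastic and positive semidefinite. This case includes the uniform island model with $d\ge3$.

\appendix

\section{Continuous habitats}

The constant in Corollary \ref{average} does not depend on the number of patches, which allows us to pass to integrodifference models. Let $(E,\nu)$ be a $\sigma$-finite measure space with a countably generated $\sigma$-field. Let $D\ne0$ be a bounded, self-adjoint, positive semidefinite operator on $L^2(\nu)$ that preserves nonnegative functions. Examples are the Gaussian, Laplace and Cauchy convolution kernels on $\R$, restricted to any habitat of positive measure.

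Let $\xi_j=\phi(\omega_j,\cdot)$, where $(\omega_j)$ is stationary and ergodic and $\phi$ is jointly measurable with $|\phi|\le c$. Now $F(\xi_j)$ is multiplication by $e^{\xi_j}$, and we define
\[
\Lambda(\xi^k)=\frac1{\E(k_1)}\lim_{n\to\infty}\frac1n\E\log\|M_n(k)\|.
\]
The limit exists by subadditivity. It is finite because $e^{-c}D\le F(\xi_j)D\le e^cD$ on nonnegative functions, and $\|D^j\|=\|D\|^j$.

\begin{thm}
In this setting, $\Lambda(\xi^l)\ge\Lambda(\xi^k)$ for all sojourn times as in Theorem \ref{comparison}. In particular, $\Lambda_\rho(\xi)$ is nondecreasing in $\rho$.
\end{thm}

\begin{proof}
Choose finite families of disjoint sets of finite positive measure such that the orthogonal projections $\Pi_q$ onto the spans of their indicators converge strongly to the identity. Work in the basis of normalized indicators. Then $D_q=\Pi_qD\Pi_q+q^{-1}\Pi_q$ is a matrix as in Section \ref{sec:lineage}, with $\|D_q\|\le\|D\|+1$. The matrix $\Pi_qF(\xi_j)\Pi_q$ is diagonal, with entries in $[e^{-c},e^c]$.

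Condition on $\xi$ and $k$, and write $\E'$ for the remaining expectation. Let $u,v$ be nonnegative unit functions with $\langle u,DM_n(k)v\rangle>0$. For large $q$, apply Corollary \ref{average} to the matrices above and to the normalized projections of $u$ and $v$, dropping the terms $\delta$. The operators are uniformly bounded and converge strongly, so each finite product converges strongly. Moreover, the logarithms on the left-hand side are bounded above, uniformly in $q$, by a constant times the integrable variable $l_1+\dots+l_n$. The reverse Fatou lemma gives
\[
\E'\log\langle u,DM_n(l)v\rangle\ge\theta\log\langle u,DM_n(k)v\rangle-(\theta-1)\log(\|D\|+1).
\]
The norm of an operator that preserves nonnegative functions is the supremum of its matrix elements over such $u,v$. Therefore
\[
\E\log\|DM_n(l)\|\ge\theta\,\E\log\|DM_n(k)\|-(\theta-1)\log(\|D\|+1).
\]
On the left, $\|DM_n(l)\|\le\|D\|\,\|M_n(l)\|$. On the right, splitting off $(F(\xi_1)D)^{k_1-1}F(\xi_1)$ from $M_{n+1}(k)$ and using stationarity gives $\E\log\|DM_n(k)\|\ge\E\log\|M_{n+1}(k)\|-c'$, with $c'$ independent of $n$. Divide by $n\theta\,\E(k_1)$ and let $n\to\infty$.
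\end{proof}

\section{An inequality for products of matrix powers}

Sa\u{g}lam \cite{Sag} proved that if $A$ is symmetric with nonnegative entries and $u,v$ are nonnegative unit vectors, then $\langle u,A^kv\rangle^{1/k}$ is nondecreasing along integers $k$ of a given parity. For two positive semidefinite matrices, $\|A^kB^k\|^{1/k}$ is nondecreasing by the Araki--Lieb--Thirring inequality \cite{Ara}. The latter statement fails for three factors, and the multivariate version of \cite{SBT} involves complex powers. For example, let $A$ and $C$ be the orthogonal projections on $(1,1)$ and $(4,-1)$, and let $B=\diag(1,2)$. Then $ABC\ne0$ while $A^2B^2C^2=0$. The two kinds of positivity together remove both restrictions.

\begin{thm}
Let $A_1,\dots,A_n$ be symmetric positive semidefinite matrices with nonnegative entries, and let $u,v$ be nonnegative unit vectors. Then
\[
\langle u,A_1^k\cdots A_n^kv\rangle^{1/k}\qquad\text{and}\qquad\|A_1^k\cdots A_n^k\|^{1/k}
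\]
are nondecreasing functions of the integer $k\ge1$.
\end{thm}

\begin{proof}
By continuity we may assume that the diagonals are positive. Put $Z_k=\langle u,A_1^k\cdots A_n^kv\rangle$, and assume $Z_k>0$. Lemma \ref{gibbs} and its proof are unchanged when the matrix depends on the transition, each $K(\pi_t)$ being computed with its own matrix. For the path law associated with $Z_k$, let $G_j$ be the sum of $K(\pi_t)$ over the $k$ transitions that use $A_j$. Since $B\le0$, we have $\sum_jG_j\ge\log Z_k$.

Let $V_j$ be the function \eqref{defV} for the matrix $A_j$. By Lemma \ref{cost}, one of the $k+1$ marginals $p$ of the $j$-th block satisfies $V_j(p)\ge G_j/k$. Insert the corresponding step $\pi^p$ at that time, for each $j$. Lemma \ref{gibbs} gives
\[
\log Z_{k+1}\ge\log Z_k+\frac1k\sum_jG_j\ge\frac{k+1}k\log Z_k.
\]
The statement for norms follows by taking the supremum over $u$ and $v$.
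\end{proof}

{\footnotesize
\begin{thebibliography}{99}

\bibitem{Ara} H. Araki. On an inequality of Lieb and Thirring. \emph{Lett. Math. Phys.} 19 (1990), 167--170.

\bibitem{AGD} L. Arnold, V. M. Gundlach and L. Demetrius. Evolutionary formalism for products of positive random matrices. \emph{Ann. Appl. Probab.} 4 (1994), 859--901.

\bibitem{BL} V. Bansaye and A. Lambert. New approaches to source-sink metapopulations decoupling demography and dispersal. \emph{Theor. Popul. Biol.} 88 (2013), 31--46.

\bibitem{BLSS} M. Bena\"im, C. Lobry, T. Sari and \'E. Strickler. When can a population spreading across sink habitats persist? \emph{J. Math. Biol.} 88 (2024), article 19.

\bibitem{BS} M. Bena\"im and S. J. Schreiber. Persistence of structured populations in random environments. \emph{Theor. Popul. Biol.} 76 (2009), 19--34.

\bibitem{Bla} F. Blanquart. The demography of a metapopulation in an environment changing in time and space. \emph{Theor. Popul. Biol.} 94 (2014), 1--9.

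\bibitem{Fey} J. Feydy, T. S\'ejourn\'e, F.-X. Vialard, S. Amari, A. Trouv\'e and G. Peyr\'e. Interpolating between optimal transport and MMD using Sinkhorn divergences. \emph{Proc. AISTATS}, PMLR 89 (2019), 2681--2690.

\bibitem{GB} H.-O. Georgii and E. Baake. Supercritical multitype branching processes: the ancestral types of typical individuals. \emph{Adv. Appl. Probab.} 35 (2003), 1090--1110.

\bibitem{GH} A. Gonzalez and R. D. Holt. The inflationary effects of environmental fluctuations in source-sink systems. \emph{Proc. Natl. Acad. Sci. USA} 99 (2002), 14872--14877.

\bibitem{Kah} J.-P. Kahane. Une in\'egalit\'e du type de Slepian et Gordon sur les processus gaussiens. \emph{Israel J. Math.} 55 (1986), 109--110.

\bibitem{Kar} S. Karlin. Classifications of selection-migration structures and conditions for a protected polymorphism. \emph{Evol. Biol.} 14 (1982), 61--204.

\bibitem{Kat} G. Katriel. Dispersal-induced growth in a time-periodic environment. \emph{J. Math. Biol.} 85 (2022), article 24.

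\bibitem{Kin} J. F. C. Kingman. Subadditive ergodic theory. \emph{Ann. Probab.} 1 (1973), 883--909.

\bibitem{Kor} N. Kortessis, G. Glass, A. Gonzalez, N. W. Ruktanonchai, M. W. Simon, B. Singer and R. D. Holt. Metapopulations, the inflationary effect, and consequences for public health. \emph{Am. Nat.} 205 (2025), no. 3.

\bibitem{LLPZ} S. Liu, Y. Lou, R. Peng and M. Zhou. Monotonicity of the principal eigenvalue for a linear time-periodic parabolic operator. \emph{Proc. Amer. Math. Soc.} 147 (2019), 5291--5302.

\bibitem{LLS} S. Liu, Y. Lou and P. Song. A new monotonicity for principal eigenvalues with applications to time-periodic patch models. \emph{SIAM J. Appl. Math.} 82 (2022), 576--601.

\bibitem{MO} A. W. Marshall and I. Olkin. Scaling of matrices to achieve specified row and column sums. \emph{Numer. Math.} 12 (1968), 83--90.

\bibitem{MG} D. P. Matthews and A. Gonzalez. The inflationary effects of environmental fluctuations ensure the persistence of sink metapopulations. \emph{Ecology} 88 (2007), 2848--2856.

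\bibitem{MSS} P. Monmarch\'e, S. J. Schreiber and \'E. Strickler. Impacts of tempo and mode of environmental fluctuations on population growth: slow- and fast-limit approximations of Lyapunov exponents for periodic and random environments. arXiv:2408.11179 (2024).

\bibitem{RHB} M. Roy, R. D. Holt and M. Barfield. Temporal autocorrelation can enhance the persistence and abundance of metapopulations comprised of coupled sinks. \emph{Am. Nat.} 166 (2005), 246--261.

\bibitem{Sag} M. Sa\u{g}lam. Near log-convexity of measured heat in (discrete) time and consequences. \emph{Proc. 59th IEEE FOCS} (2018). arXiv:1808.06717.

\bibitem{Sch} S. J. Schreiber. Interactive effects of temporal correlations, spatial heterogeneity and dispersal on population persistence. \emph{Proc. R. Soc. B} 277 (2010), 1907--1914.

\bibitem{SBT} D. Sutter, M. Berta and M. Tomamichel. Multivariate trace inequalities. \emph{Comm. Math. Phys.} 352 (2017), 37--58.

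\bibitem{Tul} S. Tuljapurkar. \emph{Population Dynamics in Variable Environments}. Springer, 1990.

\end{thebibliography}
}

\end{document}
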